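\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm,enumerate,tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newenvironment{question}{\par\vspace{5pt}\noindent\textbf{Question.}\itshape}{\par\vspace{5pt}}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\title[Homotopy-equivalent Zariski pairs]{An elementary proof of the existence of homotopy-equivalent Zariski pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{52C30, 32S22, 32Q55}

\begin{abstract}
We give a short proof of Guerville-Ball\'e's theorem on lattice isomorphic line arrangements with equivalent complements and different embeddings in the complex projective plane. The proof uses no presentation of a fundamental group. It removes one combinatorial hypothesis, and it gives a homotopy equivalence for all complex arrangements, not only for real-complexified ones.
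\end{abstract}

\maketitle

\section*{Introduction}

A \emph{line arrangement} $\A$ is a finite set of lines of $\CC\PP^2$. We write $|\A|$ for their union and $M(\A)=\CC\PP^2\setminus|\A|$ for the \emph{complement}. The \emph{topology} of $\A$ is the homeomorphism type of the pair $(\CC\PP^2,|\A|)$. Rybnikov~\cite{Ryb} found the first \emph{Zariski pair} of arrangements, that is, two arrangements with the same intersection lattice and different topologies. Real-complexified pairs followed in~\cite{ACCM}. In another direction, Falk~\cite{Falk} found arrangements with homotopy-equivalent complements and different lattices.

Guerville-Ball\'e~\cite[Theorem~1.4]{GB} showed that even the lattice and the homotopy type together do not determine the topology (see also~\cite{GB:loop}). He takes the generic union of the two members of a suitable Zariski pair, and adds two lines meeting on one member or on the other. Two outside results are used to compare the resulting complements. The product theorem of Oka and Sakamoto~\cite{OkaSak} identifies the fundamental groups. In the real-complexified case, a theorem of Williams~\cite{Wil} identifies the homotopy types. Its proof combines lattice isotopies~\cite{Ran}, Falk's $2$-complex~\cite{Falk} and a sequence of Tietze transformations. This suggests the following question.

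\begin{question}
Is there a direct reason for the two complements to be homotopy-equivalent, and does it apply to all complex arrangements?
\end{question}

We answer both parts positively. Adding the two lines amounts, up to homotopy, to attaching to the complement the product of a generic line section with a figure eight (Lemma~\ref{lem:model}). This description does not involve the line on which the two new lines meet. The two topologies are then distinguished by counting the vertices in the components of a graph. We obtain Theorem~\ref{thm:main}, which contains the theorem of~\cite{GB}. Besides elementary topology of the plane, its proof uses only the fact that a fibre bundle over a closed half-plane is trivial~\cite[\S 11]{Ste}.

The construction, the isomorphism of lattices and the idea of separating the union into connected pieces come from~\cite{GB}. Projecting along a pencil and cutting up the base is the classical method of Zariski and van Kampen, applied to homotopy types by Libgober~\cite{Lib}. The effect of removing generic fibres on fundamental groups is studied in~\cite{CogEld}. Our model is a geometric counterpart of the presentation reached by Williams~\cite{Wil}. What we add is the direct deformation onto this model, and the counting argument.

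In the last section, we show that the $\pi_1$-equivalent pair with 13 lines given in~\cite{GB} is in fact homotopy-equivalent.

\section{Construction of homotopy-equivalent Zariski pairs}

\subsection{Combinatorics and connected arrangements}\mbox{}

A point is \emph{singular} for $\A$ if it lies on at least two lines of $\A$, and \emph{multiple} if it lies on at least three. A line is \emph{generic} for $\A$ if it contains no singular point. Two arrangements \emph{intersect generically} if the lines of each are generic for the other. A \emph{lattice isomorphism} is a bijection between two arrangements under which their sets of concurrent lines correspond.

A homeomorphism of $\CC\PP^2$ which maps $|\A|$ onto $|\A'|$ sends lines to lines, and hence induces a lattice isomorphism. Indeed, the singular points are those where $|\A|$ is not a topological surface, and the lines are the closures of the components of the rest of $|\A|$.

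Let $\Gamma(\A)$ be the graph whose vertices are the lines of $\A$, two lines being adjacent when they meet at a multiple point. We call $\A$ \emph{connected} if $\Gamma(\A)$ is connected. Equivalently, $|\A|$ remains path-connected when its double points are removed. This is the notion used in~\cite{GB}, where it is attributed to Fan~\cite{Fan} (see Remark~\ref{rmk:misprint} about a misprint).

\subsection{Augmentations and the homotopy type of the complement}\mbox{}

In this subsection $\A$ has at least three lines, and $M=M(\A)$. Let $p$ be a non-singular point of a line $L\in\A$. All but finitely many lines through $p$ are generic. If $D$ and $D'$ are two such generic lines, then $\A^+=\A\cup\{D,D'\}$ is an \emph{augmentation} of $\A$ along $L$, with \emph{centre} $p$. These are the augmented arrangements of~\cite{GB}.

Let $W$ be a wedge of two circles with vertex $w$. For a generic line $G$, put
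\[
X_G=\bigl(M\times\{w\}\bigr)\cup\bigl((G\cap M)\times W\bigr)\ \subset\ M\times W.
\]
This space depends only on $\A$ and $G$.

\begin{lem}\label{lem:model}
Let $\A^+=\A\cup\{D,D'\}$ be an augmentation with centre $p$, and let $G\neq D,D'$ be a generic line through $p$. Then $M(\A^+)$ is homotopy-equivalent to $X_G$.
\end{lem}

\begin{proof}
Choose affine coordinates $(x,y)$ on $\CC\PP^2\setminus L$ in which the lines through $p$ are vertical. Then $D$, $D'$ and $G$ have equations $x=d$, $x=d'$ and $x=g$. The lines of $\A\setminus\{L\}$ are the graphs of affine functions $y_i(x)$. The finite set $\Sigma\subset\CC$ on which two of these functions agree does not contain $d$, $d'$ or $g$.

The projection $\pi:M\to\CC$, $(x,y)\mapsto x$, is a fibre bundle over $\CC\setminus\Sigma$. To check this near $x_0\notin\Sigma$, take Lipschitz functions $\rho_i:\CC\to[0,1]$ with $\rho_i(y_j(x_0))=\delta_{ij}$. For $x$ near $x_0$, the map
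\[
y\longmapsto y+\sum_i\rho_i(y)\bigl(y_i(x)-y_i(x_0)\bigr)
\]
is the identity plus a contraction. It is thus a homeomorphism of $\CC$, and it sends each $y_i(x_0)$ to $y_i(x)$. These maps form a local trivialization.

Any bijection between finite subsets of the plane extends to a homeomorphism. So we can cut $\CC$, along a topological line $\Lambda$ through $g$, into two closed topological half-planes $H_-$ and $H_+$, with $\Sigma$ in the interior of $H_-$ and $d,d'$ in the interior of $H_+$. Draw $W$ in $H_+$, meeting $\Lambda$ only at its vertex $w=g$, with one loop around $d$ and the other around $d'$.
\begin{center}
\begin{tikzpicture}[scale=1.2]
\draw (0,-1.2) -- (0,1.2) node[above] {$\Lambda$};
\draw[thick] (0,0) .. controls (2.2,2.2) and (3.2,0.4) .. (0,0);
\draw[thick] (0,0) .. controls (2.2,-2.2) and (3.2,-0.4) .. (0,0);
\fill (0,0) circle (1.5pt) node[left] {$g$};
\draw (1.25,0.65) circle (1.5pt) node[right] {$d$};
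\draw (1.25,-0.65) circle (1.5pt) node[right] {$d'$};
\foreach \P in {(-1.3,0.6),(-2,0.3),(-1.5,-0.6)} \node at \P {$\times$};
\node at (-1.5,0) {$\Sigma$};
\node at (2.2,0) {$W$};
\node at (-3,1) {$H_-$};
\node at (3,1) {$H_+$};
\end{tikzpicture}
\end{center}
Put $F=G\cap M=\pi^{-1}(g)$ and $N=\pi^{-1}(H_-)$. The bundle is trivial over $H_+$, so we may identify $\pi^{-1}(H_+)$ with $F\times H_+$, by the identity over $g$. This gives
\[
M=N\cup(F\times H_+),\qquad M(\A^+)=N\cup\bigl(F\times(H_+\setminus\{d,d'\})\bigr).
\]
In each case the two pieces are closed and meet along $F\times\Lambda$.

There are strong deformation retractions of $H_+$ onto $\Lambda$, and of $H_+\setminus\{d,d'\}$ onto $\Lambda\cup W$. Multiply them by $F$ and extend them by the identity of $N$. The first becomes a strong deformation retraction of $M$ onto $N$. Since $F\subset N$, it extends by the identity of $F\times W$ to a deformation retraction of $X_G$ onto $(N\times\{w\})\cup(F\times W)$. The second becomes a deformation retraction of $M(\A^+)$ onto $N\cup(F\times W)$. These two retracts are homeomorphic, since each consists of closed copies of $N$ and $F\times W$ glued along $F=F\times\{w\}$.
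\end{proof}

\begin{thm}\label{thm:equivalence}
Any two augmentations of $\A$, along any two of its lines, have homotopy-equivalent complements.
\end{thm}

\begin{proof}
Let $\B_1$ and $\B_2$ be augmentations with centres $p_1$ and $p_2$. Since $\A$ has at least three lines, one of them contains neither centre. For all but finitely many points $q$ of this line, $q$ is non-singular, and the lines $G_1=p_1q$ and $G_2=p_2q$ are generic and belong to neither $\B_1$ nor $\B_2$. Fix such a point $q$, and an augmentation $\B$ of $\A$ with centre $q$ which contains neither $G_1$ nor $G_2$. By Lemma~\ref{lem:model},
\[
M(\B_1)\simeq X_{G_1}\simeq M(\B)\simeq X_{G_2}\simeq M(\B_2).\qedhere
\]
\end{proof}

\subsection{The main theorem}\mbox{}

\begin{thm}\label{thm:main}
Let $(\A_1,\A_2)$ be a Zariski pair with lattice isomorphism $\phi:\A_1\to\A_2$. Let $\ell_1\in\A_1$ and $\ell_2=\phi(\ell_1)$. Suppose that:
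\begin{enumerate}
\item\label{C1} $\A_1$ and $\A_2$ are connected;
\item\label{C2} $\A_1$ and $\A_2$ intersect generically.
\end{enumerate}
For $j=1,2$, let $\B_j$ be any augmentation of $\A_1\sqcup\A_2$ along $\ell_j$. Then:
\begin{enumerate}[(I)]
\item $\B_1$ and $\B_2$ are lattice isomorphic;
\item no homeomorphism of $\CC\PP^2$ maps $|\B_1|$ onto $|\B_2|$;
\item $M(\B_1)$ and $M(\B_2)$ are homotopy-equivalent, and in particular have isomorphic fundamental groups.
\end{enumerate}
\end{thm}

\begin{rmk}
Theorem~1.4 of~\cite{GB} assumes in addition that every line of $\A_j$ contains two multiple points. It gives the homotopy equivalence only when $\A_1$ and $\A_2$ are real-complexified.
\end{rmk}

\begin{proof}
Let $n$ be the number of lines of $\A_1$, and let $D_j,D_j'$ be the lines added in $\B_j$. We use condition~(\ref{C2}) and the genericity of the added lines. They show that the multiple points of $\B_j$, viewed as sets of lines, are exactly those of $\A_1$, those of $\A_2$, and $\{\ell_j,D_j,D_j'\}$.

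\smallskip\noindent $\bullet$ (I): Map $\A_1$ to $\A_2$ by $\phi$, map $\A_2$ to $\A_1$ by $\phi^{-1}$, and send $D_1,D_1'$ to $D_2,D_2'$. This bijection matches the two lists of multiple points, so it is a lattice isomorphism.

\smallskip\noindent $\bullet$ (II): By these lists and condition~(\ref{C1}), each graph $\Gamma(\B_j)$ has exactly two components, with $n+2$ and $n$ vertices. The smaller one is $\A_2$ in $\Gamma(\B_1)$, and $\A_1$ in $\Gamma(\B_2)$. A homeomorphism of $\CC\PP^2$ mapping $|\B_1|$ onto $|\B_2|$ induces an isomorphism of these graphs. It therefore maps $|\A_2|$ onto $|\A_1|$, which is impossible for a Zariski pair.

\smallskip\noindent $\bullet$ (III): A Zariski pair has $n\geq2$, so Theorem~\ref{thm:equivalence} applies to $\A_1\sqcup\A_2$.
\end{proof}

\begin{cor}
There are Zariski pairs with homotopy-equivalent complements, and they can be chosen real-complexified.
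\end{cor}

\begin{proof}
Each member of Rybnikov's pair~\cite{Ryb} is a union of two MacLane arrangements sharing three lines. It is connected, because each of the eight lines of a MacLane arrangement meets six others at triple points. Condition~(\ref{C2}) holds after moving one member by a general projective transformation, so Theorem~\ref{thm:main} applies. The real-complexified pair of~\cite{ACCM} is also connected, as noted in~\cite{GB}. For this pair, the transformation and the added lines can be chosen real.
\end{proof}

\begin{rmk}\label{rmk:misprint}
In the arXiv text of~\cite{GB}, connectedness is printed with the multiple points removed instead of the double points. This is a misprint. The proof there needs the two members of a generic union to become disjoint, which happens when the double points are removed.

With the printed wording, the statement would be false. Take a connected Zariski pair $(\C_1,\C_2)$, and two projectively equivalent connected arrangements $\K_1,\K_2$ with more lines. Choose all four in general position and with two multiple points on each line. The arrangements $\A_j=\K_j\sqcup\C_j$ form a Zariski pair, by the argument for~(II), and satisfy the printed hypotheses. Now take $\ell_j\in\K_j$. We can exchange $\K_1$ and $\K_2$ along a general path of pairs of projective transformations, carrying the added lines with $\K_1$. This deforms an augmentation along $\ell_1$ into one along $\ell_2$ without changing the lattice, and such a deformation preserves the topology~\cite{Ran}.
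\end{rmk}

\section{Homotopy equivalence in a known complex example}

Since Theorem~\ref{thm:equivalence} does not require real equations, it also applies to the smallest example of~\cite{GB}. For a primitive tenth root of unity $a$, let $\M_a$ be the arrangement of~\cite{Gue} whose lines $L_1,\dots,L_{11}$ are defined, in this order, by the forms
\begin{gather*}
z,\quad x+y-z,\quad x,\quad y,\quad x-z,\quad y-z,\quad z-a^3x,\quad y-az,\\
(a-1)x-y+z,\quad y-a(a-1)(x-z),\quad y-a(a-1)x-az.
\end{gather*}
Let $\M_a^+$ be an augmentation of $\M_a$ along $L_1$. By~\cite[Theorem~2.2]{GB}, the arrangements $\M_a^+$ and $\M_{a^3}^+$ form a Zariski pair with 13 lines whose complements have isomorphic fundamental groups.

\begin{thm}
The four complements $M(\M_a^+)$ are homotopy-equivalent. In particular, $(\M_a^+,\M_{a^3}^+)$ is a homotopy-equivalent Zariski pair with 13 lines.
\end{thm}

\begin{proof}
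As observed in~\cite{Gue}, the four arrangements $\M_a$ are projectively equivalent once the order of the lines is forgotten. Explicitly, let $\sigma=(1\,3\,2\,4)(5\,6)(7\,9\,10\,8)$. Substituting $(x+y-z,\,z,\,x)$ for $(x,y,z)$ turns the $i$-th form of $\M_a$ into a nonzero multiple of the $\sigma(i)$-th form of $\M_{a^7}$, and $7$ generates $(\mathbb{Z}/10)^\times$. Up to projective transformations, the four $\M_a^+$ are thus augmentations of a single arrangement, and Theorem~\ref{thm:equivalence} applies.
\end{proof}

\end{document}
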